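\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\upshape(\roman{enumi})}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\IBr}{\operatorname{IBr}}
\newcommand{\Syl}{\operatorname{Syl}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\av}{\operatorname{av}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\FF}{\mathbb F}
\newcommand{\EE}{\mathbb E}
\newcommand{\C}{\mathbf C}
\newcommand{\N}{\mathbf N}
\newcommand{\Z}{\mathbf Z}
\newcommand{\bO}{\mathbf O}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
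\newcommand{\cZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}

\title[Character tables and Sylow abelianizations]{Character tables and Sylow abelianizations of solvable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be an odd prime that is not a Fermat prime. We prove that the character table of a finite solvable group determines the isomorphism type of $P/P'$, where $P$ is a Sylow $p$-subgroup. In particular, it determines $|P'|$ and the minimal number of generators of $P$. No power maps are needed, and there is no restriction on the order, rank or class of $P$. The main step recovers the orders of the Sylow normalizers of certain inertia subgroups.
\end{abstract}

\maketitle

\section{Introduction}

Brauer's Problem 12 \cite{Bra63} asks how much of a Sylow $p$-subgroup $P$ of a finite group $G$ can be seen in the character table of $G$. The abelianization $P/P'$ is a central test case. By the McKay equality, the number of irreducible characters of $p'$-degree of $G$ is the class number of $\N_G(P)/P'$. That number, however, mixes $P/P'$ with the group $\N_G(P)/P$ acting on it. Whether the table determines $|P:P'|$ is an open question, which Navarro and Sambale describe as apparently very difficult \cite{NS23}.

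The known results treat the smallest cases. The condition $|P:P'|=p^2$ is detected by counting height zero characters in the principal block when $p=2$, by Navarro, Sambale and Tiep \cite{NST18}, and when $p=3$, by Giannelli, Rizo, Schaeffer Fry and Vallejo \cite{GRSV}. The latter paper, which is our starting point, observes that the corresponding count fails for $p=5$. The full table detects $|P:P'|=p^2$ for every prime \cite{NS23}. It detects whether $P$ is $2$-generated if $G$ is $p$-constrained \cite{MS23} (see also \cite{KMRS}), and it determines $P$ if $P$ is abelian \cite{KS95}. The exponent of $P/P'$ is the subject of \cite{NT19}. On the other hand, the table of a solvable group need not determine the table of $P$ \cite{MS23}.

We determine the whole of $P/P'$ for solvable groups, away from $2$ and the Fermat primes.

\begin{thmA}
Let $p$ be an odd prime that is not a Fermat prime. Let $G$ and $G^*$ be finite solvable groups with the same character table, and let $P\in\Syl_p(G)$ and $P^*\in\Syl_p(G^*)$. Then $P/P'\cong P^*/(P^*)'$. In particular, $|P'|=|(P^*)'|$ and $|P:\Phi(P)|=|P^*:\Phi(P^*)|$.
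\end{thmA}

Here a character table is just a matrix, without power maps. The question remains open for non-solvable groups, for $p=2$, and for Fermat primes, where the exceptional case of the Hall--Higman theorem \cite{HH56} obstructs our argument.

To count the linear characters of $P$, one has to count the fixed points of $P$ in $G$-orbits of characters of chief factors. This leads to the Sylow normalizers of inertia subgroups.

\begin{thmB}
Let $p$ and $G$ be as in Theorem A. Let $V$ be trivial or a minimal normal $p$-subgroup of $G$, and suppose that $\lambda\in\Irr(V)$ extends to its inertia group $G_\lambda$. Then the character table of $G$, with $V$ and the rows $\Irr(G|\lambda)$ marked, determines the order of a Sylow $p$-normalizer of $G_\lambda$.
\end{thmB}

For $V=1$, this concerns Navarro's question of whether the table determines $|\N_G(P)|$; see \cite{IN02,Mor26}. Navarro and Rizo \cite{NR16} answered it for $p$-solvable groups when the $p$-power map is also given. We use their Brauer--Wielandt formula, but we have neither the power map nor the character table of $G_\lambda$.

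The paper is organized as follows. Section 2 isolates the part of the table of $G_\lambda/V$ that we can recover from that of $G$. Section 3 studies fixed spaces of $p$-elements in solvable linear groups. Section 4 shows that the recovered data detect the imprimitivity decompositions of a chief factor. Theorems A and B are proved in Section 5.

\section{General statements on character tables}

All groups are finite, and $p$ is an odd prime that is not a Fermat prime. Thus $p\geq7$.

\subsection{Known results}
We write $\eps_X$ for the characteristic function of a subset $X$, $\eps_\pi$ for that of the $\pi$-elements, and $\delta=\eps_{\{1\}}$. For a class function $\alpha$ and a normal subgroup $N$, put $\av_N\alpha(g)=|N|^{-1}\sum_{n\in N}\alpha(gn)$. The \emph{$p'$-section} of a $p'$-element $u$ is the set of elements whose $p'$-part is conjugate to $u$.

The table determines the normal subgroups, the tables of the quotients, and the classes of $\pi$-elements. For a prime $r$, two elements have conjugate $r'$-parts if and only if their character values agree modulo a prime ideal over $r$ \cite[Thms.~8.20, 8.21]{Isa76}. We also use Frobenius' theorem that the sum of a character of $T$ over the $p$-elements is divisible by $|T|_p$.

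\begin{thm}[Eichler \cite{Eic52}]\label{eichler}
A positive definite $\mathbb Z$-lattice has a unique decomposition as an orthogonal sum of orthogonally indecomposable sublattices.
\end{thm}

Brauer characters will always be taken with respect to a prime $q\neq p$, and $\Phi_\vartheta$ is the projective indecomposable character attached to $\vartheta$.

\begin{thm}[{Fong, Swan \cite[Thm.~10.1, Cor.~10.14]{Nav98b}}]\label{fong}
If $T$ is solvable and $\vartheta\in\IBr(T)$, then $\vartheta$ is the restriction of an ordinary irreducible character, and $\Phi_\vartheta(1)=|T|_q\vartheta(1)_{q'}$.
\end{thm}

For a group acting on an $\FF_q$-space $W$, we put
\[f(t)=\dim\C_W(t),\qquad \rho(y)=pf(y)-f(y^p)\quad(y\text{ a $p$-element}).\]
We set $\rho=0$ on all other elements. The next lemma is the linear case of the formula in \cite{NR16}.

\begin{lem}\label{BW}
For a $p$-element $y$, the mean of the Brauer character of $W$ over the generators of $\langle y\rangle$ is $\rho(y)/(p-1)$. Hence $\sum_{y\in Q}\rho(y)=(p-1)|Q|\dim\C_W(Q)$ for every $p$-subgroup $Q$.
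\end{lem}
\begin{proof}
If $y$ has order $n>1$, the sum over the generators is $nf(y)-(n/p)f(y^p)$. The case $y=1$ is clear.
\end{proof}

\subsection{New results on inertia groups}
Let $K$ and $K^*$ be solvable. Let $\psi\mapsto\psi^*$ be a degree-preserving bijection $\Irr(K)\to\Irr(K^*)$ with $1^*=1$, extended linearly to an isometry of class functions. A class function that is defined by the same rule on both groups is \emph{matched} if $*$ carries one version to the other. We call $\alpha$ a \emph{multiplier} if $(\alpha\beta)^*=\alpha^*\beta^*$ for all $\beta$. By polynomial interpolation, any function of the values of finitely many matched multipliers is a matched multiplier.

\begin{defi}
The bijection $*$ is a \emph{matching} if the following hold.
\begin{enumerate}
\item $\eps_\pi$ is a matched multiplier for every set of primes $\pi$.
\item The characteristic functions of the $p'$-sections of $K$ are mapped onto those of $K^*$.
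\item There are normal series $1=K_0<\dots<K_l=K$ and $1=K_0^*<\dots<K_l^*=K^*$ with elementary abelian factors such that each $\eps_{K_j}$ is a matched multiplier.
\end{enumerate}
\end{defi}

\begin{prop}\label{inertia}
Let $G$ and $G^*$ be solvable groups with the same table, and let $V$ and $\lambda$ be as in Theorem B. Let $V^*$ correspond to $V$, and let $\Irr(G^*|\lambda^*)$ correspond to $\Irr(G|\lambda)$. Then there is a matching between $K=G_\lambda/V$ and $K^*=G^*_{\lambda^*}/V^*$.
\end{prop}
\begin{proof}
For $\chi\in\Irr(G|\lambda)$ we have $|G:G_\lambda|=\chi(1)^2/[\chi_V,\chi_V]$. The members of $\Irr(G|\lambda)$ of degree $|G:G_\lambda|$ are the $\hat\lambda^G$ with $\hat\lambda$ an extension of $\lambda$. The order of $\hat\lambda$ is a power of $p$ exactly when the sum of $\hat\lambda^G$ over the $p'$-elements has the largest possible real part. So we can choose extensions $\hat\lambda$ and $\hat\lambda^*$ of $p$-power order whose induced characters correspond. The Clifford--Gallagher bijections $\iota\colon\psi\mapsto(\hat\lambda\psi)^G$ now define $*$.

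If $\alpha$ is a class function of $G/V$, then $\iota(\alpha_K\psi)=\alpha\,\iota(\psi)$, so $\alpha_K$ is a matched multiplier. This proves (i). It also proves (iii), on intersecting a chief series of $G/V$ with $K$.

For (ii), fix a $p'$-element $u\in G$. Put $C=\C_G(u)$ and $\cO=\mathbb Z[e^{2\pi i/|G|}]$. Let $\Lambda$ consist of the $\cO$-valued class functions $\alpha$ on the $p'$-section of $u$ such that $m\alpha$ is the restriction of an element of $\cO\Irr(G)$ for some $m$ prime to $p$. With the form $\operatorname{Tr}_{\cO/\mathbb Z}[\alpha,\beta]$, this is a positive definite lattice determined by the table.

Through $y\mapsto uy$, view the elements of $\Lambda$ as functions on the $p$-elements of $C$. We claim that $\cO\Irr(G)$ may then be replaced by $\cO\Irr(C)$ in the definition. One inclusion holds because $u$ is central in $C$. For the other, let $S\in\Syl_p(C)$ and $\psi\in\cO\Irr(C)$. Inducing $o(u)\eps_{\{u\}}\times\psi_S$ from $\langle u\rangle\times S$ to $G$ gives the function $\psi\cdot(1_S)^C$. On $p$-elements, the values of $(1_S)^C$ are integers prime to $p$. So its product with a suitable integer polynomial in $(1_S)^C$ is a constant prime to $p$, and the claim follows.

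Let $\lambda_1,\lambda_2,\dots$ represent the $C$-orbits of $u$-invariant conjugates of $\lambda$, with conjugate extensions $\hat\lambda_j$. By coprime action, $Y_j=C\cap G_{\lambda_j}$ is the inertia group in $C$ of the restriction of $\lambda_j$ to $V_0=\C_V(u)$, and these restrictions are not $C$-conjugate. The Clifford component of $\alpha\in\Lambda$ over $\lambda_j$ is $(\hat\lambda_j\alpha_j)^C$, where
\[\alpha_j(y)=|V_0|^{-1}\sum_{v\in V_0}\alpha(yv)\hat\lambda_j(yv)^{-1}\qquad(y\text{ a $p$-element of }Y_j).\]
Here $m\alpha_j$ is the restriction of an element of $\cO\Irr(Y_j)$, and $|V_0|\alpha_j$ is $\cO$-valued. Hence $\alpha_j$ is $\cO$-valued, and the components over $\lambda_j$ form an orthogonal direct summand of $\Lambda$.

We show that $\xi_j=((\hat\lambda_j)_{Y_j})^C$ is not a sum of two nonzero orthogonal vectors of this summand. Suppose that $\alpha$ lies in the summand and is orthogonal to $\xi_j-\alpha$. The Clifford correspondence is an isometry, so
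\[\sum_y\operatorname{Tr}|\alpha_j(y)|^2=\sum_y\operatorname{Tr}\alpha_j(y).\]
For $0\neq a\in\cO$, the mean of $|a^\sigma|^2$ over the Galois conjugates is at least $1$. Therefore $\operatorname{Tr}|a|^2\geq\operatorname{Tr}a$, with equality only for $a=1$. So $\alpha_j$ takes only the values $0$ and $1$. All its values are congruent modulo a prime ideal over $p$, so it is constant, as required.

The restriction of $\hat\lambda^G$ to the section of $u$ is $\sum_j\xi_j$. Thus the $\xi_j$ are its nonzero components in the decomposition of Theorem \ref{eichler}, and the table determines them. Finally, the $\xi_j$, extended by zero, are the images under $\iota$ of the characteristic functions of those $p'$-sections of $K$ that come from $G$-conjugates of $u$. This proves (ii).
\end{proof}

\begin{lem}\label{quotient}
Let $*$ be a matching between $K\neq1$ and $K^*$.
\begin{enumerate}
\item There is a bijection $u\mapsto u^*$ of the $p'$-classes such that $\alpha^*(u^*)=\alpha(u)$ for all $\alpha$. It commutes with taking $q$-parts, for each prime $q$.
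\item There are nontrivial normal subgroups $U$ and $U^*$, either both $p$-groups or both minimal normal $q$-subgroups with $q\neq p$, such that $\eps_U$ is a matched multiplier and $*$ restricts to a matching between $K/U$ and $K^*/U^*$.
\item For $P\in\Syl_p(K)$, the character $(1_P)^K$ is matched.
\end{enumerate}
\end{lem}
For ordinary character tables, (iii) is due to Navarro \cite{Nav98a}.
\begin{proof}
(i) Multiply the characteristic functions of the sections by $\eps_{p'}$ and take inner products. The last assertion follows from the congruences recalled above.

(ii) If $K_1$ is a $p$-group, take $U=K_1$. Otherwise the normal subgroups inside $K_1$ and $K_1^*$ correspond by (i), since they are cut out by kernels of characters, and we take a minimal one. In that case $\eps_U$ is a matched multiplier by (i).

The constituents of $\eps_U$ form $\Irr(K/U)$, so $\av_U$ commutes with $*$. It carries multipliers of $K$ to multipliers of $K/U$. The support of $\av_U\eps_\pi$ is the set of $\pi$-elements of $K/U$. The preimage of a $p'$-section of $K/U$ is a union of $p'$-sections of $K$, and by (i) the values of $\Irr(K/U)$ say which ones. Together with the series $K_j/U$, this gives a matching.

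(iii) By induction, $(1_{PU})^K$ is matched. If $U$ is a $p$-group, we are done. Otherwise $(1_P)^K(y)=|\C_U(y)|(1_{PU})^K(y)$ for every $p$-element $y$, and $|\C_U(y)|^{-1}=\av_U\eps_p(y)$. Form this product on $K/U$ and multiply it by $\eps_p$ on $K$.
\end{proof}

\section{Solvable linear groups}

In this section, $T$ is a solvable group acting faithfully and irreducibly on an $\FF_q$-space $W$ of dimension $d$, where $q\neq p$. Thus $\bO_q(T)=1$, and cyclic normal subgroups act fixed-point-freely. We fix a normal series $1=T_0\leq\dots\leq T_l=T$ with elementary abelian factors. Let $X_j$ be the subgroup generated by the elements of $T_j$ of prime order different from $q$.

We say that $T$ is \emph{$i$-reduced} if $\Z(X_j)$ is a cyclic $p'$-group for every $j\leq i$. Then $\Z(T_j)$ is a cyclic $p'$-group for $j\leq i$. Also $\bO_p(T_i)=1$, since the first nontrivial $\bO_p(T_j)$ would be central in $T_j$.

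\begin{thm}\label{linear}
Let $y\in T$ be a $p$-element of order $n$.
\begin{enumerate}
\item If $T$ is $(i-1)$-reduced and $y\in T_i\setminus\bO_p(T_i)$, then $f(y)>0$.
\item If $T$ is $l$-reduced, then $d/(2n-1)\leq f(y)<2d/n$.
\item If $T$ is $l$-reduced and $n\geq p^2$, then one of the following holds:
\begin{itemize}
\item[(a)] $f(y^p)=pf(y)$ and $f(y)>d/(2n-1)$;
\item[(b)] $f(y^p)=(2p-1)f(y)$ and $f(y)=d/(2n-1)$;
\item[(c)] $y$ fixes a vector $w\neq0$ whose stabilizer $T_w$ has cyclic Sylow $p$-subgroups.
\end{itemize}
\end{enumerate}
\end{thm}

\subsection{A normal subgroup of class two}
Assume that $T$ is $i$-reduced. We construct commuting normal $p'$-subgroups $R$ of $T$, starting from $N=\bO^{p'}(T)$.

Suppose that $N$ does not centralize $T_i$. Take $j$ minimal with $[N,T_j]\neq1$, and put $Q=N\cap T_j$. The group $Q\cap T_{j-1}$ is cyclic and central in $N$. So $Q$ is nilpotent, and hence a $p'$-group. If $t\in T_j$ and $[t,N]\leq\Z(N)$, then $x\mapsto[t,x]$ is a homomorphism from $N=\bO^{p'}(N)$ to a $p'$-group, so $[t,N]=1$. In particular, $[Q,N]\neq1$. There are two cases.
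\begin{itemize}
\item Suppose that $[\Z(Q),N]\neq1$. By the three subgroups lemma, this group is central in $T_j$, so it is cyclic. It is not centralized by $N$. Let $R$ be a subgroup of it of prime order that is not centralized by $N$.
\item Otherwise, let $R$ be the non-abelian Sylow subgroup of $Q$. Then $|R'|$ is prime, $R/\Z(R)$ is elementary abelian, and $N$ centralizes $\Z(R)$.
\end{itemize}
Replace $N$ by $\bO^{p'}(\C_N(R))$ and repeat. From now on, $N$ is the final group, which centralizes $T_i$, and $F$ is the product of all the groups $R$.

Let $W_0$ be a homogeneous component of $W$ for $\Z(F)$, and let $E$ be the image of $F$ on $W_0$. Each $R'$, and each $R$ of prime order, acts faithfully on $W_0$. So $B=E/\Z(E)$ equals $F/\Z(F)$. It is a symplectic module of squarefree exponent; write $|B|=e^2$. The cyclic group $\Z(E)$ generates a field $\FF$, and every prime divisor of $e$ divides $|\FF|-1$. We have $W_0=L\otimes_\FF L'$, where $L$ is an absolutely irreducible $\FF E$-module of dimension $e$.

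Call an element of $T$ \emph{linear} on $W_0$ if it stabilizes $W_0$ and centralizes $\FF$. A linear $p$-element that is trivial on $B$ lies in each of the successive groups $N$, by coprime action, and hence in the final one.

For a linear $p$-subgroup $S$, the module $L$ extends to $E\rtimes S$ with determinant $1$ on $S$, and $W_0=L\otimes L'$ as $S$-modules. Let $\theta$ be the Brauer character of $S$ on $L$. We use the following standard facts \cite[II.9.23, II.9.24, V.17.13]{Hup67}, \cite{Isa73}.
\begin{itemize}
\item We have $|\theta(x)|^2=|\C_B(x)|$. An $S$-invariant orthogonal decomposition of $B$ gives a corresponding factorization of $\theta$.
\item If $S$ is abelian, then $[B,S]$ is an orthogonal sum of \emph{minimal summands}, each irreducible or a sum of two non-isomorphic dual irreducibles.
\item On a minimal summand of order $e_1^2$, the group $S$ induces a cyclic fixed-point-free group of some order $n_1>1$. Here $e_1=r^k$, where $r$ is a prime and $k$ is least with $r^k\equiv\pm1\pmod{n_1}$. The centralizer of this cyclic group is abelian in the group of similitudes and cyclic in the symplectic group. The corresponding factor of $\theta$ is $\frac{e_1\mp1}{n_1}\reg\pm1$, where $\reg$ is the regular character of the cyclic group.
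\end{itemize}
Since $p$ is not a Fermat prime, $e_1\neq n_1-1$. So every linear character of the cyclic group occurs in that factor, with multiplicity $m_1$ satisfying
\begin{equation}\label{mult}
\frac{e_1}{2n_1-1}\leq\Big\lfloor\frac{e_1}{n_1}\Big\rfloor\leq m_1<\frac{2e_1}{n_1}.
\end{equation}
If $n_1\geq p^2$, then $n_1+1$ is not a prime power either, so $e_1\geq2n_1-1$.

\begin{proof}[Proof of Theorem \ref{linear}(i) and (ii)]
Suppose that $\langle y\rangle\cap N=1$. Let $\langle x\rangle$ be the subgroup of $\langle y\rangle$ that is linear on $W_0$, and let $n_1$ be its order. On the sum of the $\langle y\rangle$-translates of $W_0$, the fixed space of $y$ has relative dimension
\begin{equation}\label{relative}
\frac{n_1}{n}\cdot\frac{\dim\C_{W_0}(x)}{\dim W_0}.
\end{equation}
The group $\langle x\rangle$ is trivial or faithful on some minimal summand. So \eqref{mult} gives $d/(2n-1)\leq f(y)<2d/n$.

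In (ii) we have $N\leq\Z(T)$, so $N=1$. In (i), use the construction for $i-1$. Then $N\cap T_i\leq\C_{T_i}(T_{i-1})$ is nilpotent, so $\langle y\rangle\cap N\leq\bO_p(T_i)$. Since $y\notin\bO_p(T_i)$, this intersection lies in $\langle y^p\rangle\cap\bO_p(T_i)\leq\bO_p(T_{i-1})=1$.
\end{proof}

\subsection{Cyclic stabilizers}
\begin{proof}[Proof of Theorem \ref{linear}(iii)]
If $y$ is linear on no component, then \eqref{relative} gives $f(y^p)=pf(y)$. By (ii), $f(y)\geq d/(2n-p)$, so (a) holds. Assume now that $y$ is linear on $W_0$.

Choose an irreducible $\FF\langle y\rangle$-submodule $A'$ of $L'$. Let $\mathcal L$ be the set of submodules of $L$ isomorphic to its dual. This is the projective space of an $m$-dimensional space over an extension $\EE$ of $\FF$, and $m\geq e/(2n-1)$. For $A\in\mathcal L$, take a nonzero $y$-fixed vector $w\in A\otimes A'$. The group $\Aut(E)$ preserves the multiplication of $E$, and the automorphisms induced by the stabilizer of $W_0$ extend to $\operatorname{End}_\FF(L)$. They therefore act on the subspaces of $L$. In this algebra, $w$ and $A$ have the same annihilator, so $T_w$ fixes $A$.

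Suppose that a Sylow $p$-subgroup of $T_w$ containing $y$ is not cyclic. Then the normalizer of $\langle y\rangle$ in it is not cyclic either. As $p$ is odd, this normalizer contains an element $t\notin\langle y\rangle$ of order $p$. Let $\mathcal S$ be the set of images in $\Aut(E)$ of all groups $S=\langle y\rangle\rtimes\langle t\rangle$ of order $pn$ that stabilize $W_0$. These images are faithful because $N=1$. Write $\operatorname{fix}(S)$ for the proportion of $\mathcal L$ fixed by $S$. To prove (c), it suffices to show that
\begin{equation}\label{union}
\sum_{S\in\mathcal S}\operatorname{fix}(S)<1.
\end{equation}

If $t$ fixes a member of $\mathcal L$, it acts on $\mathcal L$ as a collineation. If it induces a nontrivial automorphism of $\EE$, its fixed points form a subgeometry over the fixed field, by Hilbert's Theorem 90. Otherwise $S$ is linear, and the fixed points lie in $p$ eigenspaces belonging to linear characters of $S$. Let $\nu(S)$ be the least multiplicity of a linear character of $S$ in $\theta$. In the two cases we get, respectively,
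\begin{equation}\label{fix}
\operatorname{fix}(S)\leq2|\FF|^{-(m-1)(1-1/p)}\quad\text{and}\quad\operatorname{fix}(S)\leq p|\FF|^{-(p-1)\nu(S)}.
\end{equation}

Put $u=y^{n/p}$, $B_u=[B,u]$ and $B_0=\C_B(u)$, and write $|B_u|=e_u^2$ and $|B_0|=e_0^2$. Let $h$ be the number of minimal summands of $B_u$ under $\langle y\rangle$. If $h=1$, write $e_u=r^k$. We use the bound $s^{2a}|\Sp_{2a}(s)|\leq s^{2a^2+3a}$ for primes $s$.

\smallskip
(1) \emph{Suppose that $h\geq2$, or that $h=1$ and $p\mid k$.}

We first show that $\nu(S)\geq e/(4pn)$ for linear $S$. If $S$ is abelian, it has two minimal summands whose kernels intersect trivially. By \eqref{mult}, $\theta$ then contains a multiple of the regular character of $S$ of degree at least $e/4$.

If $S$ is not abelian, every $g\neq1$ in $S$ either has $u$ as a power or is conjugate to all the $gu^i$ and has order $p$. So the factor $\theta_u$ of $\theta$ belonging to $B_u$ satisfies $|\theta_u(g)|\leq e_u^{1/p}$. The group $\langle y^p\rangle$ is fixed-point-free on the nondegenerate module $\C_{B_u}(t)$ of order $e_u^{2/p}$, so $e_u^{1/p}>n/p$. Hence $e_u^{1-1/p}>(n/p)^6\geq2|S|$, and $\theta_u$ contains the regular character at least $e_u/(2|S|)$ times. This proves the claim.

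Put $x=e_u/n$. If $h\geq2$, then $e_u\geq(2n-1)^h$. If $h=1$, then $r^{k/p}\equiv\pm1\pmod{n/p}$, so $e_u\geq(n/p+1)^p\geq8^7$. In both cases $x^2\geq e_u$, $x\geq192$ and $x\geq97^{h-1}$. By \eqref{fix}, $\operatorname{fix}(S)\leq p|\FF|^{-3xe_0/14}$ for all $S$.

Up to taking powers of $t$, there are at most $p+2$ possibilities for its action on $\langle y\rangle$ and $\Z(E)$. The $\langle y\rangle$-module $B_u$ is generated by $h$ elements. Hence
\[|\mathcal S|\leq(p+2)\,e_u^{2h}\,|B_0|\,|\Sp(B_0)|.\]
Let $b$ be the largest exponent in the prime factorization of $e_u$. Then $p(p+2)\leq e_u<|\FF|^b$. Since $2a^2+3a\leq4\cdot2^a$ for all $a\geq0$, we also have $|B_0||\Sp(B_0)|\leq|\FF|^{4e_0}$. So \eqref{union} follows from
\[3x/14\geq(2h+1)b+4.\]
For $x\geq480$, this holds because $b\leq2\log_2x$ and $h\leq1+\lfloor\log_{97}x\rfloor$. If $x<480$, then $h=2$ and $e_u$ is a product of two prime powers that are at most $242$ and congruent to $\pm1$ modulo $n$. These lie in $\{97,197,241\}$. So $b\leq2$, and the inequality holds again.

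\smallskip
(2) \emph{Suppose that $h=1$ and $p\nmid k$.}

If $y^t=y^i$, then comparing eigenvalues on $B_u$ shows that $i\in\langle r,-1\rangle$ modulo $n$. This group has order $2k$, so $t$ centralizes $y$. Given its action on $\Z(E)$, the action of $t$ on $B_u$ is unique up to a power of $u$. For linear $t$ we may take it to be trivial.

Call a Sylow subgroup $B_s$ of $B_0$ \emph{relevant} if $p$ divides $|\Sp(B_s)|$. Then $|B_s|^{1/2}\geq p+1$. Let $I$ be the product of $|B_s||\Sp(B_s)|$ over the relevant $B_s$. Then $\mathcal S$ has at most $(I-1)/(p-1)$ linear members and at most $I$ others. Put $\mu=\lfloor e_u/n\rfloor$, so that $m\geq\mu e_0$.

(2.a) Suppose that $I=1$. Then $|\mathcal S|\leq1$, and \eqref{union} holds unless $m=1$. If $m=1$, then $e=2n-1$, $\theta=2\,\reg-1$ on $\langle y\rangle$, and $A'$ is trivial. Now $y$ is irreducible on $B$, so exactly one of the groups $R$ is non-abelian. Being linear on $W_0$, the element $y$ centralizes all the others. It therefore belongs to the group $N$ used to choose the non-abelian one, and so it centralizes $\Z(F)$. Thus $y$ is linear on every component. Either some choice of $W_0$ and $A'$ gives (c), or the Brauer character of $\langle y\rangle$ on $W$ is a multiple of $2\,\reg-1$, which gives (b).

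(2.b) Suppose that $I>1$. Put $c=\lceil e_0/(2p-1)\rceil$ and $\kappa=(p-1)\mu c$, so that $\kappa\geq6\mu e_0/13$. By \eqref{mult}, $\nu(S)\geq\mu c$ for linear $S$. Since $e_0>p$ and $p\nmid e_0$, we have $e_0\geq pc+1$, and hence $(m-1)(1-1/p)\geq\kappa$. By \eqref{fix}, it suffices to prove that $|\FF|^\kappa\geq4I$.

Choose a relevant $B_s$, of order $s^{2a}$, with $a$ maximal. Then $I\leq(|\FF|-1)^{2a^2+3a}$, and we are done if $\kappa>2a^2+3a$. Otherwise $a\geq2$ and $\mu e_0\leq13(2a^2+3a)/6$. This forces
\[s^a\in\{25,27,81,2^3,2^4,\dots,2^8\}\quad\text{and}\quad e_0<8s^a.\]
So $B_s$ is the only relevant subgroup, $I\leq s^{2a^2+3a}$, and $p\in\{7,11,13,31,41,43,127\}$.

We claim that $|\FF|^\mu>32$. If $r\geq17$, this holds because $rs$ divides $|\FF|-1$. Since $p\nmid k$, we have $r^{p-1}\equiv1\pmod{p^2}$. For $r\leq13$ and the seven primes above, the only solution is $(r,p)=(3,11)$; see for instance \cite{Mon93}. In that case $e_u=243$, $n=121$, $\mu=2$, $s=2$ and $|\FF|\geq7$. This proves the claim.

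Hence $|\FF|^\kappa>2^{5(p-1)c}$. The number $(p-1)c$ is at least $6$ if $s^a=8$, at least $12$ if $s^a=16$, and always at least $6s^a/13$. In each of the nine cases, $2^{5(p-1)c}\geq4s^{2a^2+3a}$.
\end{proof}

\section{Systems of imprimitivity}

Fix a matching between $K$ and $K^*$, and minimal normal $q$-subgroups $U$ and $U^*$ as in Lemma \ref{quotient}(ii), with $q\neq p$ and $|U|>2$. Put $H=K/U$, and let $1=H_0<\dots<H_l=H$ be its matched series. Let $M=\Irr(U)$, an irreducible $\FF_qH$-module, written additively. Objects belonging to $K^*$ are starred. Class functions on $H$ and on its subquotients are considered on $q'$-elements only, and are extended by zero.

\subsection{Orbits and systems}
Two characters $\psi,\psi'\in\Irr(K)$ lie over the same $H$-orbit $O\subseteq M$ if and only if $[\eps_U\psi,\psi']\neq0$. So there is a bijection $O\mapsto O^*$ such that the projection $\Pi_O$ onto the span of the characters over $O$ commutes with $*$.

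On $U$, the function $|U|\Pi_O\delta$ is the sum of the characters in $O$. By Lemma \ref{quotient}(i), corresponding orbit sums have the same values. Hence $|O|=|O^*|$, and the orbit sums have the same structure constants.

\begin{lem}\label{orbits}
The number $|\C_O(g)|$ of fixed points of $g$ on $O$ is a matched multiplier on $H$.
\end{lem}
\begin{proof}
For a $q'$-element $g\in K$ and $u\in U$, the element $gu$ is a $q'$-element if and only if $u\in[U,g]$. Therefore
\begin{equation}\label{fourier}
(\Pi_O\eps_{q'})(gu)=|\C_M(g)|^{-1}\sum_{\mu\in\C_O(g)}\mu(u).
\end{equation}
So the operator $\xi\mapsto\av_U(\eps_{q'}\Pi_O(\eps_{q'}\xi))$ on class functions of $H$ is multiplication by $|\C_O(g)|/|\C_M(g)|^2$. It commutes with $*$, and the case $O=\{0\}$ gives the denominator.
\end{proof}

A \emph{system} is a set $\Delta$ of nonzero subspaces, permuted by $H$, whose direct sum is $M$. We allow $\Delta=\{M\}$. The weight $\wt(\mu)$ is the number of nonzero components of $\mu$, and $\Gamma$ is the set of vectors of weight $1$. Each $W\in\Delta$ has $|W|>2$, since otherwise $M$ would be an irreducible permutation module over $\FF_2$.

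The following lemma is an elementary relative of Egawa's characterization of Hamming graphs \cite{Ega81}.

\begin{lem}\label{systems}
The union of orbits $\Gamma^*$ is the set of weight one vectors of a system $\Delta^*$ of $M^*$, and $|\Delta^*|=|\Delta|$. Corresponding orbits have the same weight, and $\Delta\mapsto\Delta^*$ preserves refinement.
\end{lem}
\begin{proof}
The set $\Gamma^*$ is closed under nonzero scalars, because its character sum is rational-valued. Count the ordered representations of a vector as a sum of two members of $\Gamma^*$. By the structure constants, a member of $\Gamma^*$ has $|W|-2$ of them, and a vector outside $\Gamma^*\cup\{0\}$ has at most two.

For $a,b\in\Gamma^*$, write $a\approx b$ if $a-b\in\Gamma^*\cup\{0\}$. Suppose that $a\approx b\approx c$ but $a\not\approx c$. Then $a\neq-c$, and the only representations of $a-c$ are $(a,-c)$ and $(-c,a)$. As $(a-b,b-c)$ is a representation, $b=a+c$. If $q=2$, then $a-c=b$, a contradiction. If $q$ is odd, then $(2a,-b)$ is a representation. So $c=-2a$ and $a-c=3a$, again a contradiction.

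Thus $\approx$ is an equivalence relation, with $|\Delta|$ classes of size $|W|-1$. If $a\approx b$ are distinct, then $a-b\approx a$. So each class, together with $0$, is a subspace. These subspaces span $M^*$ by irreducibility, and their sum is direct by counting. Finally, $\wt(\mu)$ is the least number of members of $\Gamma$ with sum $\mu$, and refinement means inclusion of the sets $\Gamma$.
\end{proof}

\subsection{Types}
Fix a system $\Delta$ and $W\in\Delta$. Let $J$ be the stabilizer of $W$, let $T=J/\C_J(W)$, and let $T_j$ be the image of $J\cap H_j$. The notation of Section 3 applies to $T$. For a class function $\phi$ on $T$, let $\phi^H$ be obtained by inflating to $J$ and inducing.

The \emph{type} of a $q'$-element $t\in T$ is the family of numbers $|\C_{O\cap W}(t)|$, indexed by the orbits $O\subseteq\Gamma$. It determines $f(t)$, and it is zero if and only if $f(t)=0$.

We shall meet polynomials $\prod_C(1+a_Cx^{|C|})$, where $C$ runs over the cycles of an element on a system. Let $c$ be the least length of a cycle with $a_C\neq0$, and let $k$ be coprime to $|H|$. The coefficient of $x^{ck}$ in the logarithm is then
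\begin{equation}\label{log}
(-1)^{k-1}k^{-1}\sum_{|C|=c}a_C^k.
\end{equation}
A multiset of positive numbers is determined by infinitely many of its power sums. So if all $a_C\geq0$, the polynomial determines the multiset of pairs $(|C|,a_C)$ with $a_C>0$.

\begin{lem}\label{types}
If $\phi$ is the characteristic function of a nonzero type, then $\phi^H$ is a matched multiplier. Consequently, the same nonzero types occur in $T_j$ and $T_j^*$, and the same nonzero types occur among the $p$-elements of $T$ and of $T^*$.
\end{lem}
\begin{proof}
For $O\subseteq\Gamma$, let $n_O(\mu)$ be the number of components of $\mu$ that lie in $O$. It equals the number of $\nu\in O$ with $\wt(\mu-\nu)<\wt(\mu)$, so it agrees on corresponding orbits. By Lemma \ref{orbits}, the coefficients of $\sum_{\mu\in\C_M(g)}\prod_Ox_O^{n_O(\mu)}$ are matched multipliers.

This polynomial is a product over the cycles of $g$. The factor of $C$ is $1$ plus a form of degree $|C|$. For a fixed summand, the coefficients of this form are the type of $g$ on that summand. Put $x_O=r_Ox$, where the $r_O$ are positive and linearly independent over $\mathbb Q$. By \eqref{log}, the polynomial determines $\phi^H(g)$. For the last assertions, multiply $\phi^H$ by $\eps_{H_j}$ or by $\eps_p$.
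\end{proof}

In particular, $\delta^H$ is matched. A type need not say whether an element is a $p$-element. This is where we use the $p'$-sections.

\begin{lem}\label{pelements}
Let $a>0$, and let $\phi$ be the characteristic function of the $p$-elements $y\in T$ with $f(y)=a$. Then $\phi^H$ is matched.
\end{lem}
\begin{proof}
Let $c\in K$ be a $\{p,q\}'$-element and let $u\in\C_U(c)$. Let $z(cu)$ be the number of members of $\Delta$ that are centralized by $c$ and annihilate $u$. By \eqref{fourier} and Lemma \ref{quotient}(i), the polynomial $\sum_{\mu\in\C_M(c)}\mu(u)x^{\wt(\mu)}$ is the same for corresponding classes. It has the form $\prod_C(1+a_Cx^{|C|})$ with $-1\leq a_C\leq|W|-1$, and $z(cu)$ counts the cycles of length $1$ with $a_C=|W|-1$. As $|W|>2$, the power sums \eqref{log} show that $z$ agrees on corresponding classes.

Fix $x>0$. Consider the function on $K$ whose value on the $p'$-section of each such $cu$ is $z(cu)x^{|\Delta|-z(u)}$, and which is zero elsewhere. It is matched, and so is its image under $\av_U$.

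We compute this image at a $q'$-element $g$ with $p'$-part $c$. It is the mean over the elements $gu$ with $u\in\C_U(g)$. For a cycle $C$ of $g$, let $m_C$ be the number of $g$-fixed vectors in the sum of the members of $C$. These members annihilate $u$ with probability $1/m_C$, independently for different cycles. So the mean is
\[\prod_C\frac{1+(m_C-1)x^{|C|}}{m_C}\ \cdot\ {\sum_C}'\frac{|C|}{1+(m_C-1)x^{|C|}},\]
where $\sum'$ runs over the cycles whose members are centralized by $c$. The product is positive, and it is a matched multiplier by Lemma \ref{orbits}. So the sum is matched for every $x>0$, and so are its Taylor coefficients at $0$.

The cycles in $\sum'$ have $p$-power length. For $p\nmid k$, the coefficient of $x^k$ is therefore $\sum'_{|C|=1}(1-m_C)^k$. The sequences $k\mapsto(1-q^a)^k$, for $a>0$ and $p\nmid k$, are linearly independent. The lemma follows.
\end{proof}

\subsection{A canonical refinement}
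Suppose that $T$ and $T^*$ are $(i-1)$-reduced. Let $s$ be the prime dividing $|H_i:H_{i-1}|$, and put
\[D=\{t\in\Z(X_i)\mid t^s=1\}.\]
If $D$ is cyclic, put $\Delta'=\Delta$. Otherwise $W=W_1\oplus\dots\oplus W_v$, where $W_k=\C_W(D_k)\neq0$ for distinct subgroups $D_k$ of index $s$ in $D$. In that case, let $\Delta'$ be the system formed by the $H$-translates of the $W_k$. In this subsection and the next, a dash refers to $\Delta'$; thus $T'$ is the group induced on $W_1$.

\begin{prop}\label{refine}
\begin{enumerate}
\item The canonical refinements of $\Delta$ and $\Delta^*$ correspond. In particular, $D$ is cyclic if and only if $D^*$ is cyclic.
\item $T'$ is $i$-reduced, unless $D$ is a nontrivial $p$-group.
\end{enumerate}
\end{prop}
\begin{proof}
We first prove the following, which holds in both groups.

\smallskip
$(\dagger)$ \emph{If $X_i$ stabilizes a subspace $Y\neq0$ of $W$, then $A=\C_{X_i}(Y)$ satisfies $A\leq D$ and $A\cap T_{i-1}=1$. Moreover, $A$ contains every $q'$-element of $T_i$ that centralizes $Y$.}

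\smallskip
Suppose that $A\neq1$, and take $j$ minimal with $A\cap T_j\neq1$. This intersection is elementary abelian and subnormal in $T$. So it is a $q'$-group and lies in $X_j$. It is central in $X_j$, because the commutator lies in $A\cap T_{j-1}=1$. Since it has fixed vectors, $\Z(X_j)$ is not cyclic. So $j=i$ and $A\leq D$. Now let $g\in T_i$ be a $q'$-element centralizing $Y$. If $g^s\neq1$, then a power of it of prime order lies in $A\cap T_{i-1}$. So $g^s=1$ and $g\in A$.

(i) By symmetry, we may assume that $D$ is not cyclic. Let $W_1^*,\dots,W_v^*$ be the members of $(\Delta')^*$ inside $W^*$. The type of $t$ determines the enumerator of $\C_W(t)$ by $\Delta'$-weight. By \eqref{log}, it therefore determines:
\begin{itemize}
\item whether $t$ has a cycle of prime length $r$ on $\{W_k\}$ whose members are centralized by $t^r$;
\item the number $z(t)$ of the $W_k$ that $t$ centralizes;
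\item whether $\C_W(t)$ is the sum of these $W_k$.
\end{itemize}

No $q'$-element $t\in T_i$ has such a cycle. Indeed, $(\dagger)$ would give $t^r\in D_k$ for some $k$. If $r=s$, then $t^s\in D_k\cap T_{i-1}=1$. If $r\neq s$, then $t^s$ has order $r$. In either case an element of $X_i$ moves $W_k$, which is impossible. By Lemma \ref{types}, $T_i^*$ has no such element either. Hence $X_i^*$ stabilizes every $W_k^*$.

Put $A_k=\C_{X_i^*}(W_k^*)$, so $A_k\leq D^*$. We claim that $\C_{W^*}(A_k)=W_k^*$. By Lemma \ref{types} and $(\dagger)$, each element of $A_k$ has the type of an element of $D$. So its fixed space is a sum of some of the $W_j^*$. If the claim fails, then $A_k=A_j$ for some $j\neq k$.

Let $O^*$ be the orbit of a vector with support $\{W_j^*,W_k^*\}$. If a $q'$-element $t\in T_i^*$ centralizes one member of the support of a vector in $O^*\cap W^*$, then it centralizes both. Each $W_k^*$ occurs in equally many supports, so
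\[|\C_{O^*\cap W^*}(t)|\geq|O^*\cap W^*|\,z(t)/v.\]
By Lemma \ref{types}, the same inequality holds for $O$ and all $t\in D$. For such $t$, it says that $t$ never centralizes exactly one member of the support of a vector in $O\cap W$. This is false, because the $D_k$ are distinct. The claim follows.

Thus $D^*$ is not cyclic, and the canonical refinement of $\Delta^*$ refines $(\Delta')^*$. By symmetry, they are equal.

(ii) The $s'$-part of $\Z(X_i)$ is a cyclic $p'$-group, since its elements of prime order lie in $\Z(X_{i-1})$. This settles the case where $D$ is cyclic.

Otherwise, let $j\leq i$. An element of prime order $r\neq q$ in $T_j'$ lifts to an $r$-element $t\in T_j$. By $(\dagger)$ we have $t^r\in D_1$, and so $t^r=1$. Thus $X_j'$ is the image of $X_j$. Hence $X_j'\cong X_j$ for $j<i$, and $X_i'\cong X_i/D_1$. Commutators and $s$-th powers of $X_i$ lie in $T_{i-1}$, which meets $D_1$ trivially. So $\Z(X_i')\cong\Z(X_i)/D_1$, and its elements of order $s$ lie in $D/D_1$.
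\end{proof}

\subsection{Generic characters}
The following notion is close to Bouc's genetic subgroups \cite{Bou10}. Let $\cZ$ be a set of normal subgroups of $T$ of prime order, all contained in $T_i$. We call $\cZ$ \emph{$i$-separating} if the following holds for every Hall $q'$-subgroup $Y$ of the preimage of $\langle\cZ\rangle$ in $J\cap H_i$:
\begin{quote}
each member of $\Delta\setminus\{W\}$ is centralized by some element of $Y$ whose image in $T$ generates a member of $\cZ$.
\end{quote}
Such a set is also $j$-separating for $j\geq i$. We call $\tau\in\IBr(T)$ \emph{generic} if it is nontrivial on every member of $\cZ$.

\begin{lem}\label{generic}
Let $\cZ$ be $i$-separating, and let $\tau,\sigma\in\IBr(T)$ with $\tau$ generic. Then $\tau^H$ is irreducible. For $j\geq i$, the characters $\tau^H$ and $\sigma^H$ have a common constituent on $H_j$ if and only if $\tau$ and $\sigma$ have one on $T_j$.
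\end{lem}
\begin{proof}
Work over an algebraic closure of $\FF_q$. Let $\epsilon$ be the sum of the idempotents of the linear characters of $Y$ that are inflated from $\langle\cZ\rangle$ and are nontrivial on every member of $\cZ$. For any $T$-module $A$, the separating property shows that $\epsilon$ annihilates every summand of $\Ind_J^HA$ other than $A$.

Let $A$ afford $\tau$. Then $\epsilon$ acts as the projection onto $A$. Every nonzero submodule of $\Ind_J^HA$ projects nontrivially to $A$, and so contains $A$. Thus $\tau^H$ is irreducible.

Let $A_1$ afford $\sigma$, and suppose that the induced modules have a common $H_j$-composition factor $S$. After conjugating, we may assume that $\epsilon S\neq0$. Then $\epsilon S$ is a $(J\cap H_j)$-module which is a subquotient of both $A$ and $A_1$. The converse follows from Mackey's formula.
\end{proof}

By Theorem \ref{fong}, $\IBr(H)$ consists of those functions $\eps_{q'}\chi$, with $\chi\in\Irr(H)$, that are not sums of two or more such functions. So $*$ maps $\IBr(H)$ onto $\IBr(H^*)$. We say that $\Delta$ is \emph{$i$-linked} if there are $i$-separating sets $\cZ$ and $\cZ^*$ such that $*$ maps $\{\tau^H\mid\tau\text{ generic}\}$ onto the corresponding set for $H^*$.

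Suppose that this is so. We obtain a degree-preserving bijection between the generic characters of $T$ and of $T^*$. For $j\geq i$, a \emph{$j$-family} is the set of generic characters lying over one $T$-orbit in $\IBr(T_j)$. Two irreducible Brauer characters of $H$ share a constituent on $H_j$ exactly when their products with $\eps_{H_j}$ are proportional. By Lemma \ref{generic}, the bijection therefore preserves $j$-families.

Write $\phi=\sum_\tau m_\tau(\phi)\tau$. For generic $\tau$, Lemma \ref{generic} with $j=l$ shows that $m_\tau(\phi)$ is the coefficient of $\tau^H$ in $\phi^H$. So it is the same in both groups whenever $\phi^H$ is matched. For a set $\cF$ of generic characters, put $a_\cF(\phi)=\sum_{\tau\in\cF}m_\tau(\phi)\tau(1)$. If $\cF$ is the $j$-family over $\vartheta\in\IBr(T_j)$, then restriction to $T_j$ gives
\begin{equation}\label{omega}
\omega_\cF(\phi):=\frac{a_\cF(\phi)}{a_\cF(\delta)}=\frac1{\Phi_\vartheta(1)}\sum_{t\in T_j}\phi(t)\overline{\Phi_\vartheta(t)}.
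\end{equation}

\begin{prop}\label{step}
Suppose that $\Delta$ is $(i-1)$-linked and that $T$ and $T^*$ are $(i-1)$-reduced. Then $\Delta'$ is $i$-linked. If $D$ is not cyclic, we may take $\cZ'$ to consist of the images in $T'$ of $D$ and of the members of $\cZ$.
\end{prop}
\begin{proof}
We may assume that $D$ is not cyclic. The members of $\cZ$ centralize $D$, so they stabilize $W_1$. A Hall $q'$-subgroup $Y'$ for $\cZ'$ contains a Hall $q'$-subgroup of the preimage of $\langle\cZ\rangle D$ in $J\cap H_i$. It therefore contains the required elements for the summands outside $W$. For $W_k$ with $k\neq1$, take a preimage of an element of $D_k\setminus D_1$. So $\cZ'$ is $i$-separating.

Let $\phi$ be the function on $T$ induced from the function $\delta$ of $T'$. Then $\phi^H$ is matched, by Lemma \ref{types} applied to $\Delta'$. By Clifford theory, the characters of $T$ induced from generic characters of $T'$ are exactly the generic $\tau$ that occur in $\phi$ and are nontrivial on $D$.

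By $(\dagger)$, we have $\phi=\sum_k\eps_{D_k}$ on $T_i$. Let $\tau$ be a generic constituent of $\phi$, and let $\cF$ be its $i$-family. By \eqref{omega}, $\omega_\cF(\phi)$ equals $|D_1|$ if $\tau$ is nontrivial on $D$, and $v|D_1|$ otherwise. The first case occurs, for the constituents of $W$. So the required $\tau$ are the generic constituents of $\phi$ for which $\omega_\cF(\phi)$ is least. This description is the same in both groups.
\end{proof}

\section{Proofs of Theorems A and B}

We keep the notation of Section 4 and let $P\in\Syl_p(H)$. By Lemma \ref{BW} and Mackey's formula, every system satisfies
\begin{equation}\label{BWglobal}
(p-1)\dim\C_M(P)=[\rho^H,(1_P)^H].
\end{equation}
Put $f_p=\eps_pf$, a function on $T$. For $\cF\subseteq\IBr(T)$, put
\[b_\cF=\sum_{\tau\in\cF}m_\tau(f_p)\,[\tau^H,(1_P)^H].\]
For a linked system and corresponding sets of generic characters, $b_\cF$ is the same in both groups, by Lemmas \ref{pelements} and \ref{quotient}(iii). The next lemma uses a normal subgroup of order $p$ in place of the power map.

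\begin{lem}\label{scalar}
Let $\cZ^+$ be a set of normal subgroups of $T$ of prime order, exactly one of which has order $p$. Let $\cG$ be the set of $\tau\in\IBr(T)$ that are nontrivial on all of them. Then $\dim\C_M(P)=b_\cG/a_\cG(\delta)$.
\end{lem}
\begin{proof}
Let $Z_p$ be the member of order $p$. It acts fixed-point-freely and is centralized by every $p$-element $y$. Comparing eigenspaces gives $\sum_{z\in Z_p}f(yz)=f(y^p)$. Thus $(1-\av_{Z_p})f_p=\rho/p$.

Let $\Pi$ be the product of the operators $1-\av_Z$ over the other members $Z$, and put $\kappa=(\Pi\delta)(1)$. We claim that $\Pi\rho=\kappa\rho$ on $p$-elements $y$. This is clear if $y$ centralizes every $Z$, since $\rho$ vanishes off the $p$-elements. If $y$ does not centralize $Z$, then all elements of $yZ$ are conjugate, so every class function in the image of $1-\av_Z$ vanishes at $y$. This applies to $\Pi\rho$ and to the Brauer character of $W$. Hence $\rho(y)=0$ by Lemma \ref{BW}, and the claim holds.

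The operator $\Pi(1-\av_{Z_p})$ is the projection onto the span of $\cG$. So $a_\cG(\delta)=(1-1/p)\kappa$, which is positive because $\cG$ contains the constituents of $W$. By \eqref{BWglobal}, $b_\cG=(1-1/p)\kappa\dim\C_M(P)$.
\end{proof}

\begin{thm}\label{chief}
We have $\dim\C_M(P)=\dim\C_{M^*}(P^*)$.
\end{thm}
\begin{proof}
Call $\Delta$ a system of \emph{level $j$} if it is $j$-linked and both $T$ and $T^*$ are $j$-reduced. The system $\{M\}$ has level $0$: take $\cZ=\emptyset$, so that the generic characters are the constituents of $\delta^H$. Choose a system of the largest possible level.

\smallskip
(1) \emph{Suppose that the level is $l$.} By Theorem \ref{linear}(ii), all $p$-elements of $T$ and $T^*$ have nonzero type. Let $y\in T$ and $y^*\in T^*$ be $p$-elements of the same type. By the same result, they have the same order $n$. We claim that $f(y^p)=f((y^*)^p)$. This is clear if $n\leq p$, so let $n\geq p^2$.

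Suppose that $y$ satisfies Theorem \ref{linear}(iii)(c), with $w$ in the orbit $O$. Then $y^*$ fixes a vector of $O^*\cap W^*$, and so does $(y^*)^p$. By Lemma \ref{types}, some $p$-element $x\in T$ has the type of $(y^*)^p$. It has order $n/p$, and a conjugate of it lies in $T_w$. The Sylow $p$-subgroups of $T_w$ are cyclic, so $\langle x\rangle$ is conjugate to $\langle y^p\rangle$. This gives the claim. The same argument applies if $y^*$ satisfies (c). Otherwise $y$ and $y^*$ both satisfy (a) or both satisfy (b), and the claim holds again.

So on $p$-elements, $\rho$ is the same function of the type in both groups. By Lemma \ref{types}, $\eps_p\rho^H$ is matched. Now apply \eqref{BWglobal} and Lemma \ref{quotient}(iii).

\smallskip
(2) \emph{Suppose that the level is $i-1<l$.} By Propositions \ref{refine} and \ref{step} and the maximality of the level, $s=p$ and at least one of $D$ and $D^*$ is nontrivial. Since $\bO_p(T_{i-1})=1$, no member of $\cZ$ has order $p$. Also $D=\bO_p(T_i)$ is central in $T_i$ and meets $T_{i-1}$ trivially.

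If $D$ is not cyclic, we apply Lemma \ref{scalar} to $\Delta'$ and $\cZ'$ in both groups, and we are done by Proposition \ref{step}. So assume that $|D|\leq p$ and $|D^*|\leq p$.

Let $\phi$ be the characteristic function of the $p$-elements $y\neq1$ with $f(y)>0$. By Lemma \ref{pelements}, $\phi^H$ is matched. By Theorem \ref{linear}(i), $\phi=\eps_p-\eps_D$ on $T_i$. Call an $i$-family $\cF$ \emph{null} if $\omega_\cF(\phi)=0$. Null families correspond to null families. On $T_i$, the function $\phi$ is constant on the cosets of $D$. So every family that is nontrivial on $D$ is null.

Suppose that the family over $\vartheta\in\IBr(T_i)$ is null and trivial on $D$. By \eqref{omega}, the sum of $\Phi_\vartheta$ over the $p$-elements of $T_i$ is $|D|\Phi_\vartheta(1)$. By Frobenius' theorem and Theorem \ref{fong}, $|T_i:D|_p$ divides $\vartheta(1)$. Let $\eta\in\IBr(T_{i-1})$ lie under $\vartheta$. Then $\eta(1)_p\leq|T_{i-1}|_p$, and the integer $\vartheta(1)/\eta(1)$ is at most $|T_i:T_{i-1}D|$. So both inequalities are equalities. Every $\nu\in\Irr(D)$ extends to $T_i/T_{i-1}$, and therefore
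\begin{equation}\label{defect}
\eta(1)_p=|T_{i-1}|_p,\qquad\IBr(T_i|\eta)=\{(\eta\times\nu)^{T_i}\mid\nu\in\Irr(D)\}.
\end{equation}

If $D=1$, then \eqref{defect} shows that every null family is a whole $(i-1)$-family. If $|D|=p$, then every $(i-1)$-family contains both families trivial on $D$ and families nontrivial on $D$, so it properly contains a null family. It follows that $|D|=|D^*|=p$.

Let $\cG$ be the set of generic characters that are nontrivial on $D$. By Lemma \ref{scalar}, it suffices to show, for each $(i-1)$-family $\mathcal C$, that $a_{\mathcal C\cap\cG}(\delta)$ and $b_{\mathcal C\cap\cG}$ are the same in both groups.

(2.a) Suppose that $\mathcal C$ contains an $i$-family that is not null. Then $\mathcal C$ contains no null family trivial on $D$, since by \eqref{defect} such a family would be the only one in $\mathcal C$ trivial on $D$. So $\mathcal C\cap\cG$ is the union of the null families in $\mathcal C$, in both groups.

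(2.b) Suppose that every $i$-family in $\mathcal C$ is null. Then \eqref{defect} holds, and $a_{\mathcal C\cap\cG}(\delta)=(1-1/p)a_{\mathcal C}(\delta)$. By Theorem \ref{fong}, the Galois automorphisms that fix all $p'$-roots of unity permute $\IBr(T)$. They fix $\eta$, because $\eta$ lifts to a character of $p$-defect zero. By \eqref{defect}, they permute the $i$-families in $\mathcal C\cap\cG$ transitively. The numbers $m_\tau(f_p)$, $m_\tau(\delta)$ and $[\tau^H,(1_P)^H]$ are constant on Galois orbits. So the ratio $b_\cF/a_\cF(\delta)$ takes a single value $\beta$ on these families.

Give each $i$-family $\cF\subseteq\mathcal C$ the weight $a_\cF(\delta)$. Since $1-1/p>1/2$, the number $\beta$ is the unique value that the ratio takes on more than half of the total weight. So $\beta$ is the same in both groups, and so is $b_{\mathcal C\cap\cG}=\beta(1-1/p)a_{\mathcal C}(\delta)$.
\end{proof}

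\begin{proof}[Proof of Theorem B]
By Proposition \ref{inertia}, it suffices to show that a matching between $K$ and $K^*$ implies $|\N_K(P)|=|\N_{K^*}(P^*)|$ for Sylow $p$-subgroups $P$ and $P^*$. We use induction on $|K|$, with $U$ as in Lemma \ref{quotient}(ii).

If $U$ is a $p$-group, then $|\N_K(P)|=|U|\,|\N_{K/U}(P/U)|$. Otherwise
\[|\N_K(P)|=|\C_U(P)|\,|\N_{K/U}(PU/U)|.\]
If $|U|=2$, then $\C_U(P)=U$. If $|U|>2$, then $|\C_U(P)|=|\C_M(P)|$ by coprime action, and Theorem \ref{chief} applies.
\end{proof}

\begin{proof}[Proof of Theorem A]
For $k\geq1$, let $n_k(G)$ be the number of linear characters of $P$ of order dividing $p^k$. These numbers determine $P/P'$. We show by induction on $|G|$ that the table determines them.

Let $V$ be a minimal normal subgroup of $G$. If $V$ is a $p'$-group, then $n_k(G)=n_k(G/V)$. Otherwise $n_k(G)=n_k(G/V)\,|\Omega|$, where $\Omega$ is the set of $\lambda\in\Irr(V)$ that extend to a linear character of $P$ of order dividing $p^k$.

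Let $\lambda$ be $P$-invariant. We claim that $\lambda\in\Omega$ if and only if some $\chi\in\Irr(G|\lambda)$ of degree $|G:G_\lambda|$ has its values in $\mathbb Q(e^{2\pi i/p^k})$.

Suppose that $\nu$ is an extension of $\lambda$ to $P$ of order dividing $p^k$. Composing $\nu$ with the transfer $G_\lambda\to P/P'$ gives an extension of $\lambda^{|G_\lambda:P|}$. A suitable power $\hat\lambda$ of it extends $\lambda$, and we take $\chi=\hat\lambda^G$. Conversely, given $\chi$, write $\chi=\hat\lambda^G$ with $\hat\lambda$ linear. A Galois automorphism that fixes $e^{2\pi i/p^k}$ fixes $\chi$ and $\lambda$, and hence it fixes $\hat\lambda$. So the $p$-part of $\hat\lambda$ has order dividing $p^k$, and it extends $\lambda$. This proves the claim.

The $G$-orbits on $\Irr(V)$ that contain a $P$-invariant character are those of length prime to $p$. So the table determines which orbits meet $\Omega$, and $\Omega$ consists of all the $P$-invariant members of these orbits. By Sylow's theorem, the orbit of $\lambda\in\Omega$ has exactly $|\N_G(P)|/|\N_{G_\lambda}(P)|$ such members. Since $\lambda$ extends to $G_\lambda$, Theorem B determines both the numerator and the denominator.
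\end{proof}

\end{document}
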